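# Point location among hyperplanes by $2d$ ratio tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the point-location theorem of Ezra, Har-Peled, Kaplan and Sharir. It covers their whole tradeoff between query time and storage, the preprocessing bound, degenerate inputs and vertical ray shooting. The proof consists of one elimination recurrence and one union bound. It constructs no arrangement and solves no linear program. It also improves the query time by a factor of $d$ throughout the tradeoff. In particular, a point can be located among $n$ hyperplanes in $\mathbb R^d$ in worst-case time $O(d^2\log d\,\log n)$.

## 1. Background and results

Let $H$ be a set of $n$ hyperplanes in $\mathbb R^d$, where $n,d\ge2$. We identify each hyperplane with an affine function $h$ defining it. We want to preprocess $H$ for two kinds of queries about a point $q$.

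* **Point location:** return the cell of the arrangement containing $q$, represented by the sign vector $(\operatorname{sign}h(q))_{h\in H}\in\{-1,0,1\}^H$.
* **Vertical ray shooting:** return a hyperplane containing $q$, if there is one. Otherwise return a first hyperplane hit by the ray from $q$ in the positive $x_d$-direction, or report that none is hit.

The model is the real RAM. Sign vectors are returned by pointer. All implicit constants are absolute, and $\log=\log_2$.

### Previous results

Meiser [9] obtained query time polynomial in $d$ and $\log n$, and Liu [8] improved the dependence of the storage on $n$. Ezra, Har-Peled, Kaplan and Sharir [2] showed that Meiser's method gives query time $O(d^4\log n)$. They then used vertical decomposition to prove their main theorem.

**Theorem A** ([2, Theorem 5.4]). *For every $r>1$ there is a data structure for point location and vertical ray shooting with query time*
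$$O\!\left(d^3\log n\cdot\frac{r\log(dr)}{\log r}\right).$$
*Its storage and expected preprocessing time are*
$$O\!\left(n^{(2d+2d\log\rho)/\log r}\right)=O\!\left(n^{2d\log_r(2\rho)}\right),$$
*where $\rho=2cdr\log(2dr)$ for an absolute constant $c$.*

They also give a Monte Carlo variant, based on "optimistic sampling", with expected query time $O(d^2\log n\,(dr+\log\log n)/\log r)$. It has $\rho=O(dr+\log\log n)$ and uses $\Theta(d^2\log n)$ copies of the structure. This variant is the source of the bound $O(d^3\log n)$ in their abstract.

If only linear tests on $q$ are counted, Ezra and Sharir [3] use $O(d^2\log n)$ tests, again by vertical decomposition. Hopkins, Kane, Lovett and Mahajan [5] use an expected $O(d\log^2d\,\log n)+d^{1+o(1)}$ tests, by isotropic transformations and boosting. These decision-tree bounds do not give the tradeoff of Theorem A. I know of no earlier proof of Theorem A simpler than the one in [2].

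### What is new

**Theorem 1.** *Let $r>1$ and $\rho=16dr\ln(8dr)$. For arbitrary $H$ there is a data structure for point location and vertical ray shooting with worst-case query time*
$$O\!\left(d^2\log n\cdot\frac{r\log(dr)}{\log r}\right),$$
*and with storage and expected preprocessing time $O(n^{2d\log_r(2\rho)})$.*

Since $\rho\le34dr\log(2dr)$, this implies Theorem A. The constant in the exponent is no worse than in [2], whose Lemma 2.8 also requires $\rho\ge16dr\ln(8dr)$.

Taking $r=2$ gives query time $O(d^2\log d\,\log n)$. Taking $r=d$ gives $O(d^3\log n)$ in the worst case, with storage $n^{(4+o(1))d}$, where $o(1)\to0$ as $d\to\infty$. For that query time the storage bound in [2] is $n^{\Theta(d\log d)}$.

Sections 2–4 contain the complete proof and use no cited results. Section 5 is not needed for Theorem 1. It treats the optimistic variant by the same method. The separate results of [2] on VC-dimension and on low-complexity hyperplanes are not considered here.

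### The simplification

We replace the cells of a geometric decomposition by *words* of length $2d$. Every word defines a rule for reducing an arbitrary affine function, whether or not the word describes a cell. We therefore never have to determine which cells exist. The same rule tells the preprocessing which signs are known and tells the query where to go next.

| Ingredient of the proof in [2] | Replacement |
|---|---|
| Constructing the arrangement of each sample (§5.1.4) | Not needed |
| Structure and size of vertical decompositions, with generic coordinates in every flat (§§4.1–4.2) | Lemma 2 and counting words |
| Clarkson–Shor axioms, double sampling and exponential decay (§§2.2–2.3) | The union bound in Lemma 3 |
| Linear programming for vertical visibility and conflict lists (§§5.2.1, 5.2.5) | Recurrence (1) |
| Optimistic sampling and replication, to reach $O(d^3\log n)$ (§5.2.6) | Not needed |

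We save a factor of $d$ because the multipliers in the reduction can be stored. A query then updates one number per sampled hyperplane, rather than an equation with $d$ coefficients.

**Credit.** Sampling and recursing is the scheme of Clarkson [1] and Meiser [9]. For generic input, the nonzero functions $g_t$ selected in Lemma 2 define the ceilings and floors of the vertical prism containing $q$, as in [2, 3]. Those papers observed that each hyperplane needs to be combined with only one of the floor and the ceiling. Elimination against a tightest bound is also used in [10], and the selection rule is the ratio test of the simplex method. The viewpoint of inferring signs follows Kane, Lovett and Moran [6]. Lemma 3 is the standard sample-compression argument [1, 7].

## 2. Words

For $R\subseteq H$, write $\pm R=\{h,-h:h\in R\}$. For an affine function $f=\alpha_0+\alpha_1x_1+\dots+\alpha_dx_d$, put
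$$(c_1(f),c_2(f),\dots,c_{2d}(f))=(-\alpha_d,\ \alpha_d,\ -\alpha_{d-1},\ \alpha_{d-1},\ \dots,\ -\alpha_1,\ \alpha_1).$$

A **word over $R$** is any sequence $w$ of $2d$ letters $(p_t,b_t)\in\pm R\times\{0,1\}$. It reduces every affine function $f$ as follows. Start with $f^{(0)}=f$, and for $t=1,\dots,2d$ put
$$
\lambda_t(f)=\max\{0,\,c_t(f^{(t-1)})\},\qquad
g_t=\frac{p_t^{(t-1)}}{\lambda_t(p_t)},\qquad
f^{(t)}=f^{(t-1)}-\lambda_t(f)\,g_t.
\tag{1}
$$
If $\lambda_t(p_t)=0$, take $g_t=0$. We call $f^{(t)}$ the *remainder* of $f$ after $t$ steps. The multiplier $\lambda_t(f)$ depends only on $f$ and the first $t-1$ letters. Summing (1) gives
$$
f=f^{(2d)}+\sum_{t=1}^{2d}\lambda_t(f)\,g_t,\qquad\text{with all }\lambda_t(f)\ge0.
\tag{2}
$$

Say that $w$ **certifies** $f$ if $f^{(2d)}$ is a nonnegative constant, and that $w$ **decides** $h$ if it certifies $h$ or $-h$. These notions involve neither a query point nor the bits $b_t$.

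Say that $w$ is **true at $q$** if $\operatorname{sign}g_t(q)=b_t$ for every $t$. If $w$ is true at $q$ and certifies $f$, then every term of (2) is nonnegative at $q$. Hence
$$
\operatorname{sign}f(q)=\operatorname{sign}\Bigl(f^{(2d)}+\sum_t\lambda_t(f)\,b_t\Bigr).
\tag{3}
$$
The right side can be computed without knowing $q$. So a true word determines the exact sign, zero included, of every hyperplane that it decides.

**Lemma 2 (ratio tests).** *Let $\emptyset\ne R\subseteq H$, let $q\in\mathbb R^d$, and put $A=\{f\in\pm R:f(q)\ge0\}$. For $t=1,\dots,2d$, let $p_t$ be the $f\in A$ minimizing*
$$\frac{f^{(t-1)}(q)}{\lambda_t(f)},$$
*and let $b_t=\operatorname{sign}g_t(q)$. The ratio is $+\infty$ when $\lambda_t(f)=0$, and ties are broken by a fixed order on $\pm H$. This defines a word $w(q,R)$ that is true at $q$ and decides every $h\in R$.*

*Proof.* We show by induction that $f^{(t)}(q)\ge0$ for all $f\in A$. This holds for $t=0$. Suppose it holds for $t-1$. Then $g_t(q)\ge0$, so $b_t\in\{0,1\}$. Let $f\in A$.

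If $\lambda_t(f)=0$, step $t$ leaves the remainder of $f$ unchanged. If $\lambda_t(f)>0$, the minimum ratio is finite. It then equals $g_t(q)$, and $c_t(g_t)=1$. By (1),
$$f^{(t)}(q)\ge0\qquad\text{and}\qquad c_t(f^{(t)})=0.$$
This completes the induction. The resulting word is true at $q$ by the choice of its bits.

Now consider the two steps belonging to a variable $x_j$. Among the remainders of members of $A$, the first step cancels every negative coefficient of $x_j$, and the second cancels every positive one. The variable never returns, because each later $g_t$ is a multiple of a current remainder of a member of $A$.

Thus $f^{(2d)}$ is a constant for every $f\in A$, and this constant is nonnegative. Finally, $A$ contains $h$ or $-h$ for each $h\in R$. ∎

*Example.* In the $(x,y)$-plane, take $q=(0,0)$ and $A=\{1-y,\ 2-x-y,\ 1+x+y\}$. The lemma gives $g_1=1-y$, $g_2=1+x+y$, $g_3=1-x$ and $g_4=0$. The word also certifies functions outside $A$, such as $4-x-2y=1+2g_1+g_3$.

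## 3. Sampling

**Lemma 3.** *Let $1\le s\le r$ and $m=\lfloor6ds\ln(8dr)\rfloor$. Draw $h_1,\dots,h_m$ independently and uniformly from a nonempty $K\subseteq H$, and let $R=\{h_1,\dots,h_m\}$. With probability at least $1/2$, every word over $R$ that decides all of $R$ leaves at most $|K|/s$ members of $K$ undecided.*

*Proof.* The bits of a word are irrelevant here. There are $(2m)^{2d}$ ways to specify the indices and signs in $p_t=\pm h_{i_t}$. Fix one, and condition on the at most $2d$ draws that it names. This fixes the set $U\subseteq K$ of undecided hyperplanes.

The word can decide all of $R$ only if all the other draws miss $U$. If $|U|>|K|/s$, this has probability at most $e^{-(m-2d)/s}$.

Put $\ell=\ln(8dr)>2$. Then $2m\le\frac32\ell e^\ell\le e^{2\ell}$ and $(m-2d)/s\ge6d\ell-3d$. So the failure probability is at most
$$(2m)^{2d}e^{-(m-2d)/s}\le e^{-d(2\ell-3)}<\tfrac12.\qquad∎$$

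## 4. Proof of Theorem 1

If $n<r$, store $H$ and evaluate every hyperplane at query time. All costs are $O(dn)$. This is within the stated bounds, since $dn\le n^{2d}$ and $n/\log n=O(r/\log r)$.

Otherwise put
$$L=\lfloor\log_r n\rfloor\ge1,\qquad s=n^{1/(L+1)}\in(1,r),\qquad a=6d\ln(8dr),\qquad m=\lfloor as\rfloor.$$

### Construction

We process a set $K\subseteq H$ at a level $i$, starting with $H$ at level $0$. If $i=L$ or $K=\emptyset$, we store $K$ as a *terminal set*. Otherwise we perform the following *round*.

1. Draw $R$ from $K$ as in Lemma 3.
2. Build the complete trie of words over $R$. It has depth $2d$, and each inner node has an array of $4|R|$ children. Going down the trie, carry out (1) for every $f\in\pm K$ and accumulate the sums in (3). At each node of depth $t-1$, store the numbers $\lambda_t(f)$ for $f\in\pm R$.
3. Discard the words that do not decide all of $R$. For each surviving word $w$, let $U_w\subseteq K$ be its undecided set. If some $|U_w|>|K|/s$, restart the round.
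4. For each surviving $w$, store a linked list of the hyperplanes in $K\setminus U_w$ with the signs given by (3). If both $h$ and $-h$ are certified, use either one. Link the end of this list to the list of the word that led to the current round, if any. Then process $U_w$ at level $i+1$.

A set at level $i$ has size at most $n/s^i=s^{L+1-i}$. In particular, terminal sets have size at most $s$.

### Point location

In each round, the query follows the word $w(q,R)$ down the trie. It first evaluates $y_f=f(q)$ for all $f\in\pm R$, in time $O(dm)$. This identifies the set $A$ of Lemma 2.

Before step $t$, the query holds the values $y_f=f^{(t-1)}(q)$ for $f\in A$. It reads the stored multipliers $\lambda_t(f)$ and finds $p_t$ by minimizing $y_f/\lambda_t(f)$. The value $g_t(q)$ is this minimum, or $0$ if all ratios are infinite. The query then updates
$$y_f\leftarrow y_f-\lambda_t(f)\,g_t(q)\qquad(f\in A)$$
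and moves to the child $(p_t,\operatorname{sign}g_t(q))$. Each step takes $O(m)$ time, so the round takes $O(dm)$.

By Lemma 2, the word reached was not discarded and is true at $q$. By (3), its stored signs are correct. The query continues with $U_w$.

On reaching a terminal set, the query evaluates its members directly and puts their signs in front of the stored list. The resulting list is the full sign vector. The total time is
$$O(Ldm+ds)=O\!\left(d^2\log n\cdot\frac{r\log(dr)}{\log r}\right).$$

### Vertical ray shooting

With each surviving word, also record one hyperplane to which it assigns sign $0$, if there is one. These records and the terminal set reveal a hyperplane containing $q$ whenever one exists.

Suppose none exists. The *candidates* are the members of the terminal set and the hyperplane $p_1$ of each word followed. Return a candidate that the ray hits first, if it hits any. This stays within the query bound.

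To prove correctness, suppose the ray hits $h$ at distance $\tau$, and $h$ is not in the terminal set. Then some word followed by the query certifies an $f\in\{h,-h\}$. We have $f(q)>0$, so $\lambda_1(f)=c_1(f)>0$ and $\tau=f(q)/\lambda_1(f)$.

Apply $c_1$ to (2). We have $c_1(g_2)\le0$, and by the proof of Lemma 2 the functions $g_3,\dots,g_{2d}$ do not involve $x_d$. Hence $g_1\ne0$, which means that $g_1=p_1/c_1(p_1)$. The ray therefore hits the candidate $p_1$ at distance $g_1(q)$. By (2), $f(q)\ge\lambda_1(f)g_1(q)$, so this distance is at most $\tau$.

### Storage and preprocessing

Put $B=(4as)^{2d}$. Each trie has at most $B$ leaves and $2B$ nodes, and each node costs $O(d|K|)$ time and space. By Lemma 3, a round takes at most two attempts in expectation.

There are at most $B^i$ rounds at level $i$. Since $B\ge2s$, the storage and expected preprocessing time are
$$
O\Bigl(\sum_{i=0}^{L-1}d\,B^{i+1}s^{L+1-i}\Bigr)
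=O(dB^Ls^2)
=O\bigl(d\,(4a)^{2dL}\,n^{2d}\bigr).
\tag{4}
$$
The last step uses $s^{2dL+2}\le s^{2d(L+1)}=n^{2d}$. Finally, $d\le(4/3)^{2dL}$, $\ \frac43\cdot4a=2\rho/r$ and $L\le\log_r n$. Therefore
$$d\,(4a)^{2dL}\,n^{2d}\le(2\rho/r)^{2d\log_r n}\,n^{2d}=n^{2d\log_r(2\rho)}.$$
This proves Theorem 1. ∎

**Remark on the output format.** We return the sign vector as a list, a format also described in [2, §5.1], and our bounds include the cost of the lists. The default in [2] is a pointer to a stored array. Those arrays cost a further factor of $n$, which is not counted in Theorem A.

That format is also available here. If $n<r$, the query simply writes the array. Otherwise, replace each nonempty terminal set $K$ by one more trie, with $R=K$. By Lemma 2, the word reached decides all of $K$. It thus determines the cell, and the array can be attached to it. Such a trie has $O((4s)^{2d-1})$ inner nodes, so apart from the arrays it costs $O(d(4s)^{2d})$. This multiplies the last bound in (4) by at most $4^{2d}$, which is absorbed by replacing $\rho$ with $4\rho$.

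## 5. The optimistic variant

If expected query time suffices, the logarithm in the sample size can be dropped. No copies of the structure are needed, and queries never fail.

**Theorem 4.** *Let $r>1$ and $\rho=8dr$. There is a randomized data structure for point location and vertical ray shooting with storage and expected preprocessing time $O(n^{2d\log_r(2\rho)})$. It answers every query correctly. For each fixed $q$, the expected query time is $O(d^2\log n\cdot r/\log r)$.*

*Proof.* Use the construction of Section 4 with $a=3d$, and never restart a round. Words that fail to decide their sample are still discarded. The proofs of correctness are unchanged.

*Query time.* We use the usual leave-one-out argument (see [4]). Fix $q$. Deleting from $R$ a hyperplane that supplies no letter of $w(q,R)$ does not change this word, because every ratio test keeps its winner.

Take $m+1$ independent draws from $K$. By this observation and Lemma 2, all but at most $2d$ of the draws are decided by the word computed from the other $m$. By symmetry, a round with $m$ draws satisfies
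$$\mathbf E\,|U_{w(q,R)}|\le\frac{2d}{m+1}\,|K|\le\frac{|K|}{s}.$$
The terminal set reached by $q$ therefore has expected size at most $n/s^L=s$. The expected query time is $O(Ldm+ds)$, which is the stated bound.

*Preprocessing.* Specify a word by indices, signs and bits, in one of at most $B$ ways. Condition on the draws it names, and let $\theta|K|$ be the size of its undecided set. The word survives with probability at most $(1-\theta)^{m-2d}$. Its expected contribution to the total size of the next level's sets is thus at most
$$\theta(1-\theta)^{m-2d}\,|K|\le\frac{|K|}{m-2d+1}\le\frac{|K|}{s}.$$
So the sets at level $i$ have expected total size at most $B^is^{L+1-i}$. A round costs $O(dB|K|)$, so (4) holds in expectation. Again $\frac43\cdot4a=2\rho/r$, which gives the stated bound.

To guarantee the storage bound, restart the entire construction whenever its work exceeds twice this bound on its expectation. Each attempt succeeds with probability at least $1/2$. Conditioning on success therefore at most doubles the expected query time. ∎
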